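\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathbb{M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{question}{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{Purity and mutation classes of symmetric noncrossing collections of $k$-element sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study collections of mutually noncrossing $k$-element subsets of $\{1,\dots,n\}$ that are invariant under a rotation of order $d$. We prove that all inclusion-maximal collections of this kind have the same size, and we compute it. In particular, if $k$ is congruent to $0$, $1$ or $-1$ modulo $d$, then every invariant noncrossing collection extends to an invariant one of size $k(n-k)+1$. We also classify the inclusion-maximal collections up to mutation along orbits. This answers a question of Pasquali arising from self-injective Jacobian algebras.
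\end{abstract}

\maketitle

\section*{Introduction}

Place the numbers $1,\dots,n$ on a circle. Two sets $I$ and $J$ of them are \emph{noncrossing}, or weakly separated, if a chord separates $I\setminus J$ from $J\setminus I$. Oh, Postnikov and Speyer \cite{OPS15}, building on \cite{Pos06}, proved that all maximal noncrossing collections of $k$-element sets have $k(n-k)+1$ members and that any two are linked by mutations. The first property is known as \emph{purity}.

Write $n=d\ell$, and call a collection \emph{symmetric} if it is invariant under adding $\ell$ modulo $n$. For $\ell=\operatorname{GCD}(k,n)$, Pasquali, Th\"ornblad and Zimmermann \cite{PTZ18} showed that a symmetric maximal noncrossing collection exists if and only if $k\equiv0,\pm1\pmod d$. Chen, Galloway, Hughes and Wei \cite{CGHW25} extended this to every $\ell$. Fraser \cite{Fra20} used bridge decompositions to construct symmetric collections without any congruence condition, and related the collections so obtained by square moves. All three papers construct particular collections, and each points out that its construction misses some.

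Here we deal with all symmetric noncrossing collections. Call one \emph{saturated} if it is not contained in a larger symmetric noncrossing collection. Let $d\ge2$ and $2\le k\le n-2$, and write $k=qd+r$ with $0\le r<d$.

\begin{thm2}[Theorem~\ref{thm:purity}]
Every saturated collection has exactly $k(n-k)+1-\delta$ members, where $\delta=0$ if $r=0$ and $\delta=(r-1)(d-r-1)$ otherwise.
\end{thm2}

Now $\delta$ vanishes exactly when $k\equiv0,\pm1\pmod d$, so this contains the existence theorems of \cite{PTZ18} and \cite{CGHW25}, and our proof does not use their constructions. When the congruence holds, we find that \emph{every} symmetric noncrossing collection can be completed to a symmetric maximal one. When it fails, we find the exact deficit and the sets responsible for it.

The classification of symmetric maximal collections was left open in \cite{PTZ18}, and Pasquali \cite{Pas17} asked whether any two of them are related by mutations along orbits. Our second result determines the mutation classes and gives an explicit member of each.

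\begin{thm2}[Theorem~\ref{thm:classes}]
If $d=2$, any two saturated collections are linked by orbit mutations. If $d\geq3$, two saturated collections are linked if and only if they have the same centre, and the number of classes is
\[
\binom{\ell}{q}\ \text{ if } r\in\{0,1\},\qquad
\binom{\ell}{q+1}\ \text{ if } r=d-1,\qquad
(\ell-q)\binom{\ell}{q}\ \text{ otherwise.}
\]
\end{thm2}

The centre, defined in Section~\ref{sec:problem}, is the label of the middle of the associated planar tiling. It follows that Pasquali's question has a positive answer precisely when $n=2k$ (Corollary~\ref{cor:pasquali}).

Purity is known for a different symmetry, namely a reflection combined with complementation. This is due to Karpman \cite{Kar20} and to Danilov, Karzanov and Koshevoy \cite{DKK20}; see \cite{DKK21} for the corresponding mutations. Our main tool is the tiling of \cite{OPS15}. The idea of examining the tiles along a hole in a collection comes from Oh and Speyer \cite{OS14}. The idea of reaching a normal form by monotone mutations comes from \cite{DKK10}, and that of pushing a strand to the boundary from \cite{Pos06,Thu17}.

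Section~\ref{sec:problem} contains the definitions and the precise statements, and Section~\ref{sec:setup} the auxiliary results. Purity is proved in Section~\ref{sec:purity}. Section~\ref{sec:centre} shows that the centre is an invariant, and Sections~\ref{sec:fixed} and~\ref{sec:general} show that there is no other. We end with examples in Section~\ref{sec:examples} and algebraic consequences in Section~\ref{sec:algebra}.

\section{The problem}\label{sec:problem}

We identify $[n]=\{1,\dots,n\}$ with $\Z/n\Z$, and an integer also stands for its residue. Subsets of $[n]$ inherit the cyclic order. An \emph{interval} of such a subset is a set of cyclically consecutive elements of it, possibly empty or everything. We abbreviate $S\cup\{a,b\}$ to $Sab$. For $x\in I$ and $y\notin I$ we put $I[x\to y]=(I\setminus\{x\})\cup\{y\}$.

Subsets $I,J\subseteq[n]$, of any sizes, \emph{cross} if there are cyclically ordered $a,b,c,e$ with $a,c\in I\setminus J$ and $b,e\in J\setminus I$. A \emph{noncrossing collection} is a set of $k$-element subsets of $[n]$ no two of which cross. It is \emph{maximal} if no other noncrossing collection contains it.

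Throughout, $n=d\ell$ with $d\ge2$, and $2\le k\le n-2$. The case $d=1$ is \cite{OPS15}, and for the other values of $k$ no two $k$-element sets cross. Let $G$ be the group of order $d$ generated by $\rho\colon i\mapsto i+\ell$. Its orbits on $[n]$ are called \emph{classes}, and the sets $gI$ with $g\in G$ are the \emph{translates} of $I$. Invariance under adding an arbitrary $m$ is the case $\ell=\operatorname{GCD}(m,n)$.

\begin{defin}
A collection is \emph{symmetric} if it is $G$-invariant. It is \emph{saturated} if it is maximal by inclusion among symmetric noncrossing collections.
\end{defin}

\begin{question}
How large can a saturated collection be, and how are different saturated collections related?
\end{question}

Write $k=qd+r$ with $0\le r<d$. Put $\delta=0$ if $r=0$, and $\delta=(r-1)(d-r-1)$ otherwise.

\begin{defin}
Let $K$ be a union of $q$ classes. If $r>0$, let $A$ be a class disjoint from $K$. If $r=0$, let $A=\varnothing$. The \emph{core} $(K,A)$ is the collection of all sets $K\cup Z$, where $Z$ is an $r$-element interval of $A$. For $d\ge3$, its \emph{centre} is $K$ if $r\in\{0,1\}$, it is $K\cup A$ if $r=d-1$, and it is the pair $(K,A)$ otherwise.
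\end{defin}

\begin{thm}\label{thm:purity}
Every saturated collection $\I$ contains a core and has $k(n-k)+1-\delta$ members. If $2\le r\le d-2$, then $\I$ contains only one core $(K,A)$. In that case, the $k$-element sets outside $\I$ which cross no member of $\I$ are exactly the sets $K\cup Z$, where $Z\subseteq A$ has $r$ elements and is not an interval of $A$.
\end{thm}

\begin{cor}\label{cor:extend}
If $k\equiv0,\pm1\pmod d$, then every symmetric noncrossing collection is contained in a symmetric maximal noncrossing collection. Otherwise none is.
\end{cor}

\begin{rmk}
The analogue for reflections is false. Take $(k,n)=(2,6)$ and the reflection $i\mapsto2-i$. Adding either $\{26,35\}$ or $\{13,14,15\}$ to the six intervals gives an inclusion-maximal invariant noncrossing collection.
\end{rmk}

\begin{defin}\label{def:mutation}
Let $|S|=k-2$ and let $a,b,c,e\notin S$ be cyclically ordered. A collection $\I$ has a \emph{square} at $Q=Sbe$ if it contains $Q$ and the four \emph{sides} $Sab$, $Sbc$, $Sce$, $Sea$. We then write $Q^*=Sac$. If $\I$ is saturated and no side is a translate of $Q$, the \emph{orbit mutation} at $Q$ replaces the translates of $Q$ by those of $Q^*$.
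\end{defin}

By Lemma~\ref{lem:mutation}, orbit mutations are reversible and preserve saturation. Call two saturated collections \emph{equivalent} if a sequence of orbit mutations links them. For $d\geq 3$, all cores in a saturated collection have the same centre by Lemma~\ref{lem:cores}. We call it the centre of the collection.

\begin{thm}\label{thm:classes}
If $d=2$, all saturated collections are equivalent. If $d\ge3$, two saturated collections are equivalent if and only if they have the same centre, and every centre occurs.
\end{thm}

Counting the centres gives the numbers in the introduction.

\section{Setup and notation}\label{sec:setup}

Taking complements in $[n]$ preserves crossing, saturation and orbit mutations. It sends the core $(K,A)$ to the core $([n]\setminus(K\cup A),A)$. An interval of $[n]$ crosses no set, so every maximal or saturated collection contains all $k$-element intervals.

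Put $v_j=\exp(2\pi \mathrm{i}j/n)$ and $p(I)=\sum_{j\in I}v_j$. A \emph{white clique} of a collection consists of its members containing a given $(k-1)$-element set. A \emph{black clique} consists of its members contained in a given $(k+1)$-element set. We rely on the following known facts.

\begin{thm}\label{thm:known}
Let $\M$ be a maximal noncrossing collection.
\begin{enumerate}
\item \cite[Theorem~4.7]{OPS15} We have $|\M|=k(n-k)+1$.
\item \cite{Sco05}, \cite[Proposition~1.1]{OS14} If $\M$ has a square at $Q$, then replacing $Q$ by $Q^*$ gives a maximal noncrossing collection.
\item \cite[Lemma~5.1]{OS14} A $k$-element set that crosses neither $Q$ nor $Q^*$ crosses none of the four sides.
\item \cite[Proposition~9.4, Theorem~11.1]{OPS15}, \cite[Proposition~4.1]{OS14} The map $p$ is injective on $\M$. The convex hulls of the images of the cliques with at least three members are the faces of a polygonal subdivision $\Sigma(\M)$ with vertex set $p(\M)$. It subdivides the regular $n$-gon whose vertices are the images of the $k$-element intervals.
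\end{enumerate}
\end{thm}

All our triangulations of $\Sigma(\M)$ are obtained by adding diagonals to faces.

For a member $Q$ of a noncrossing collection $\I$, let
\[
N(Q)=\{(x,y)\in\Z^2 \mid 0<x-y<n,\ x\in Q,\ y\notin Q,\ Q[x\to y]\in\I\}.
\]
We order $\Z^2$ componentwise.

\begin{lemma}\label{lem:chain}
\begin{enumerate}
\item The set $N(Q)$ is a chain.
\item Suppose that $\I$ is maximal and that $(x,y)<(x',y')$ are consecutive in $N(Q)$. Then $x=x'$ or $y=y'$, unless $Q$ is an interval of $[n]$ and $y'>x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x<x'$ and $y>y'$, then $y'<y<x<x'<y'+n$. Hence $Q[x\to y]$ and $Q[x'\to y']$ cross.

(2) Triangulate $\Sigma(\I)$. The vector $p(Q[x\to y])-p(Q)=v_y-v_x$ has argument $\pi(x+y)/n-\pi/2$. This number increases strictly along $N(Q)$, and it grows by $2\pi$ under translation by $(n,n)$. So no edge at $p(Q)$ points into the open sector between our two consecutive points. Near $p(Q)$, this sector therefore lies in one triangle or outside the $n$-gon.

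In the first case, the two edges of the triangle at $p(Q)$ give points of $N(Q)$ with
\[
(x_1,y_1)\le(x,y)<(x',y')\le(x_2,y_2),\qquad (x_2-x_1)+(y_2-y_1)<n.
\]
The triangle lies in a clique, so $x_1\equiv x_2$ or $y_1\equiv y_2\pmod n$. Hence $x_1=x_2$ or $y_1=y_2$, and the claim follows.

In the second case $Q=[m,m+k-1]$ for some $m$. Then $N(Q)$ lies in the translates of the rectangle $[m,m+k-1]\times[m+k-n,m-1]$ by multiples of $(n,n)$. The exterior angle is bounded by the points $(m+k-1,m-1)$ and $(m+n,m+k)$, which are consecutive in $N(Q)$. Thus $y'=x+1$.
\end{proof}

A \emph{height function} of $I$ is a map $h_I\colon\Z\to\Z$ such that $h_I(t)-h_I(t-1)$ is $1$ for $t\in I$ and $0$ otherwise. If $|I|=|J|$, then $h_I-h_J$ is a function on $[n]$. The sets $I$ and $J$ are noncrossing if and only if all the sets $\{t\mid h_I(t)-h_J(t)\ge c\}$ are intervals. The next lemma generalises Theorem~\ref{thm:known}(3).

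\begin{lemma}\label{lem:height}
Let $X,X',Y,Y'$ be $k$-element sets having height functions with $h_X=\min(h_Y,h_{Y'})$ and $h_{X'}=\max(h_Y,h_{Y'})$. A $k$-element set $J$ that crosses neither $X$ nor $X'$ crosses neither $Y$ nor $Y'$.
\end{lemma}

\begin{proof}
Fix $c$, and put $F=\{h_Y-h_J\ge c\}$ and $F'=\{h_{Y'}-h_J\ge c\}$. By assumption, $F\cap F'$ and $F\cup F'$ are intervals. Since $h_Y-h_{Y'}$ changes by at most $1$ at each step, no element of $F\setminus F'$ is adjacent to an element of $F'\setminus F$. Writing $\partial F$ for the number of adjacent pairs in $[n]$ with exactly one element in $F$, we get
\[
\partial F+\partial F'=\partial(F\cap F')+\partial(F\cup F')\le4.
\]
If $F$ were not an interval, then $\partial F'=0$. So $F'$ would be empty or everything, and $F$ would equal $F\cup F'$ or $F\cap F'$, a contradiction. The same argument applies to $F'$.
\end{proof}

Now let $K$ and $A$ be \emph{any} disjoint subsets of $[n]$ such that $s=k-|K|$ satisfies $0<s<|A|$. A $k$-element set $I$ is \emph{inner} for $(K,A)$ if $K\subseteq I\subseteq K\cup A$. It is a \emph{rim set} if moreover $I\cap A$ is an interval of $A$. Part (2) below is an instance of the results of \cite{DKK13} on Grassmann necklaces, and we include a short proof.

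\begin{lemma}\label{lem:inner}
Let $J$ be a $k$-element set that crosses no rim set, and put $V=K\cup A$.
\begin{enumerate}
\item $J$ and $V$ are noncrossing.
\item If $J$ is not inner, then it crosses no inner set.
\item If a maximal collection contains all rim sets, then its inner members, with $K$ removed, form a maximal noncrossing collection of $s$-element subsets of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the elements of $V\setminus J$ \emph{holes}.

(1) Suppose that $y,y'\in J\setminus V$ and that both arcs between them contain holes. We find a rim set with a hole in each arc; it then crosses $J$. If some hole lies in $K$, take any rim set containing a hole in the other arc. Otherwise $K\subseteq J$, so $|J\cap A|\le s-2$. Choose two cyclically consecutive holes lying in different arcs. The interval of $A$ from one to the other has at most $s$ elements, so it lies in a rim set.

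(2) Taking complements if necessary, assume that there is $y\in J\setminus V$. Suppose that $J$ crosses an inner set $I$. We may take $y$ as one of the four witnesses. So there is $w\in J\setminus I$ such that both arcs between $y$ and $w$ contain holes. By (1) we have $w\in V$, and hence $w\in A$. We find a rim set that avoids $w$ and has a hole in each arc; it then crosses $J$.

Since $s<|A|$, any interval of $A$ that avoids $w$ and has at most $s$ elements lies in a rim set avoiding $w$. If some hole lies in $K$, it is therefore enough to pick any hole in the other arc. Otherwise $K\subseteq J$, so $J\cap A$ has at most $s-2$ elements besides $w$. Then the interval of $A$ from the last hole before $y$ to the first hole after $y$ avoids $w$ and has at most $s$ elements.

(3) By (2), an inner set that crosses no inner member crosses no member at all.
\end{proof}

\begin{lemma}\label{lem:interval}
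If $I$ and $\rho I$ are noncrossing, then $I$ meets every class in an interval of that class.
\end{lemma}

\begin{proof}
Within a class, $I\setminus\rho I$ consists of the first elements of the runs of $I$, and $\rho I\setminus I$ consists of the successors of their last elements. These alternate, so two runs would give a crossing.
\end{proof}

\begin{lemma}\label{lem:cores}
Every core is a symmetric noncrossing collection. The union of two distinct cores $(K,A)$ and $(K',A')$ is noncrossing if and only if either $r=1$ and $K=K'$, or $r=d-1$ and $K\cup A=K'\cup A'$.
\end{lemma}

\begin{proof}
The first statement is clear. In the two listed cases any two of the sets differ by at most one exchange, so they do not cross.

Conversely, suppose the union is noncrossing, and consider members $I=K\cup Z$ and $I'=K'\cup Z'$ of the two cores. Distinct classes cross, so $I\setminus I'$ and $I'\setminus I$ cannot both contain a class. This rules out $A=A'$, and in particular $r=0$. Up to exchanging the cores, three cases remain.
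\begin{itemize}
\item $A\not\subseteq K'$ and $A'\not\subseteq K$. The same remark gives $K=K'$. If $r\ge2$, we can choose $Z\ni t,t+\ell$ and $Z'\ni t',t'+\ell$ with $t<t'<t+\ell$, which gives a crossing. So $r=1$.
\item $A\subseteq K'$ and $A'\subseteq K$. This is the complement of the first case, so $K\cup A=K'\cup A'$ and $r=d-1$.
\item $A\not\subseteq K'$ and $A'\subseteq K$. As $|K|=|K'|$, the set $K'\setminus K$ contains a class $D$, and $D\subseteq I'\setminus I$. Also $Z\cup(A'\setminus Z')\subseteq I\setminus I'$. We can choose $Z$ and $Z'$ so that this union meets two different arcs between consecutive elements of $D$. This gives a crossing.\qedhere
\end{itemize}
\end{proof}

\section{Purity}\label{sec:purity}

In this section $\I$ is a saturated collection. Call a $k$-element set \emph{compatible} if it crosses no member of $\I$. Translates of compatible sets are compatible. By saturation, a compatible set outside $\I$ crosses one of its own translates. We first resolve such a crossing.

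\begin{lemma}\label{lem:resolve}
Let $I\in\I$, and let $X=I[x\to y]\notin\I$ be compatible, with $x$ and $y$ in different classes. Then there is a positive multiple $j$ of $\ell$ for which one of the following holds:
\begin{enumerate}
\item no integer in $[y-j,y+j]$ is congruent to $x$ modulo $n$, and both sets $I[x\to y\pm j]$ are defined and compatible;
\item no integer in $[x-j,x+j]$ is congruent to $y$ modulo $n$, and both sets $I[x\pm j\to y]$ are defined and compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g\in G$ such that $X$ crosses $X'=gX$. Put $J=gI$, $x'=gx$ and $y'=gy$, so that $X'=J[x'\to y']$. The four points $x,y,x',y'$ are distinct. The pairs $(I,J)$, $(X,J)$ and $(I,X')$ are noncrossing.

If $I=J$, then $X\setminus X'=\{y,x'\}$ and $X'\setminus X=\{x,y'\}$. These two chords are parallel, so $X$ and $X'$ would not cross. Hence $I\ne J$.

Mark the elements of $P^+=I\setminus J$ with $+$ and those of $P^-=J\setminus I$ with $-$. The circle splits into the smallest arc that contains $P^+$ and avoids $P^-$, the corresponding arc for $P^-$, and two open \emph{gaps}. Passing from $(I,J)$ to $(X,X')$ changes the signs at four points. At each of $y$ and $x'$, either a $-$ is erased or a $+$ is inserted. At each of $x$ and $y'$, either a $+$ is erased or a $-$ is inserted.

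No $+$ is inserted in the arc of $P^-$. Suppose, say, that it happened at $y$. Then $|P^+|=|P^-|\ge2$. For the pair $(X,J)$, all of $P^-$ and at least one element of $P^+$ keep their signs, so $X$ crosses $J$. The same argument applies to $x'$, and it also shows that no $-$ is inserted in the arc of $P^+$.

Since $X$ and $X'$ cross, some gap must therefore contain an \emph{inverted pair}: an inserted $-$ and an inserted $+$, with the $-$ on the side of $P^+$. The pairs $\{x,y\}$ and $\{x',y'\}$ are not inverted, because $(X,J)$ and $(I,X')$ are noncrossing. So $\{y,y'\}$ or $\{x,x'\}$ is inverted. The statement is invariant under complementation and under reflection of the circle. We may thus assume that $y'$ and $y$ lie in one gap, which we call the first, in the order
\[
P^+,\ y',\ y,\ P^-.
\]
If $x$ lies in the first gap, it comes after $y$. If $x'$ lies there, it comes before $y'$. Write $y'=y-j$ with $0<j<n$. Then $[y-j,y]$ avoids both $x$ and $x'=x-j$ modulo $n$, so $[y-j,y+j]$ avoids $x$.

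Normalise height functions so that $f=h_X-h_{X'}$ vanishes at $y$. Then $f=-1$ on $[y',y)$ and $f(y'-1)=0$. We claim that $f\le0$ everywhere. Travel round the circle from $y$ to $y'$. By the above, every $-$ that we meet precedes every $+$, with one possible exception: signs may be inserted at $x'$ and $x$, in this order, in the second gap. In that case nothing has been erased from $P^-$, so $f\le-1$ just before $x'$. The claim follows in both cases.

Let $Y=X[y\to y']$ and $Y'=X'[y'\to y]$. They have height functions that agree with $h_X$ and $h_{X'}$ outside $[y',y)$, and with $h_{X'}$ and $h_X$ on $[y',y)$. Since $h_X\le h_{X'}$, Lemma~\ref{lem:height} shows that $Y$ and $Y'$ are compatible. Finally, $Y=I[x\to y-j]$ and $g^{-1}Y'=I[x\to y+j]$.
\end{proof}

\begin{lemma}\label{lem:shield}
Under the hypotheses of Lemma~\ref{lem:resolve}, the collection $\I$ contains either two sets $I[x\to y_1]$, $I[x\to y_2]$ with $x,y_1,y,y_2$ cyclically ordered, or two sets $I[x_1\to y]$, $I[x_2\to y]$ with $y,x_1,x,x_2$ cyclically ordered.
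\end{lemma}

\begin{proof}
Consider the points $(u,w)\in\Z^2$ with $0<u-w<n$ such that $u$ and $w$ lie in different classes and $I[u\to w]$ is defined and compatible. By Lemma~\ref{lem:resolve}, each such point outside $N(I)$ is the midpoint of a horizontal or vertical segment joining two others.

Start at a lift of $(x,y)$ and keep moving to the endpoint where $u-w$ is larger. The process stops at a point $(x_1,y_1)\in N(I)$ with $x_1\ge x$ and $y_1\le y$. Choosing the other endpoint each time, we reach $(x_2,y_2)\in N(I)$ with $x_2\le x$ and $y_2\ge y$. Neither point equals $(x,y)$, and the two are comparable by Lemma~\ref{lem:chain}(1). So $x_1=x=x_2$ or $y_1=y=y_2$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:missing}
If there is a compatible set $X_0\notin\I$, then $2\le r\le d-2$ and $X_0$ is inner for a core contained in $\I$.
\end{prop}

\begin{proof}
Extend $\I\cup\{X_0\}$ to a maximal collection $\M$. Triangulate $\Sigma(\M)$ so that, in every face, the sides of the convex hull of the vertices belonging to $\I$ are edges. Call an edge or a triangle \emph{mixed} if it has vertices both in $\I$ and outside $\I$.

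\emph{Step 1: the two elements exchanged along a mixed edge lie in the same class.} Let the edge join $I\in\I$ to $X=I[x\to y]\notin\I$, and suppose that $x$ and $y$ lie in different classes. By Lemma~\ref{lem:shield}, the points $p(I)$ and $p(X)$ are vertices of a face that has vertices from $\I$ strictly on both sides of the segment joining them. The two such vertices nearest to $p(X)$ along the boundary of the face are joined by an edge of the triangulation. This edge crosses the mixed edge, which is impossible.

A mixed triangle lies in a clique and has two mixed edges. So its three vertices agree outside a single class.

\emph{Step 2: a closed path around $X_0$.} Let $\chi$ be the function that is affine on each triangle, equal to $0$ at the vertices in $\I$, and equal to $1$ at the others. It vanishes on the boundary of the $n$-gon. The level set $\chi=\frac12$ is a disjoint union of simple closed curves, and one of them, $\gamma$, encloses $p(X_0)$.

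The curve $\gamma$ runs through mixed triangles, consecutive ones sharing a mixed edge. By Step~1, there are a class $A$ and a set $K$ disjoint from $A$ such that all vertices of these triangles have the form $K\cup Z$ with $Z\subseteq A$. Put $s=k-|K|$, so that $0<s<d$. Slide $\gamma$ within the region $\chi\le\frac12$ to the vertices belonging to $\I$. We obtain a closed edge path $\gamma'$ with vertices in $\I$ and with nonzero winding number around $p(X_0)$. By Lemma~\ref{lem:interval}, its vertices are rim sets for $(K,A)$.

\emph{Step 3: $X_0$ is inner for $(K,A)$.} We use the following consequence of Theorem~\ref{thm:known}(4): the convex hull of some vertices of a face contains no further vertex of $\Sigma(\M)$. If $s\in\{1,d-1\}$, all vertices of $\gamma'$ lie in one clique. Then $\gamma'$ lies in a segment or in such a convex hull, and it cannot wind around $p(X_0)$. So $2\le s\le d-2$.

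The images of the rim sets are now the vertices of a regular $d$-gon $\Pi$, and two rim sets differ by a single exchange only if they are adjacent on $\Pi$. Hence $\gamma'$ runs along the boundary of $\Pi$. Since it winds around $p(X_0)$, it visits every vertex of $\Pi$, and $p(X_0)$ lies in $\Pi$. In particular $\I$ contains all rim sets. By Lemma~\ref{lem:inner}(3) and Theorem~\ref{thm:known}(4), applied to $A$, the polygon $\Pi$ is covered by convex hulls of sets of inner vertices of faces of $\Sigma(\M)$. Therefore $X_0$ is inner.

\emph{Step 4: $K$ is a union of classes.} Choose $g\in G$ such that $X_0$ crosses $gX_0$. The rim sets for $(gK,A)$ lie in $\I$, so $X_0$ crosses none of them, while $gX_0$ is inner for $(gK,A)$. By Lemma~\ref{lem:inner}(2), $X_0$ is inner for $(gK,A)$ as well, so $gK=K$. By Lemma~\ref{lem:interval}, $K$ meets each class in an interval. An interval invariant under $g\ne1$ is empty or the whole class. Hence $K$ is a union of classes, $s=r$, and $(K,A)$ is a core.
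\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:purity}]
Suppose first that $\I$ is maximal. We use the fixed point argument of \cite[Section~2]{PTZ18}. Rotation by $2\pi/d$ preserves $\Sigma(\I)$, so it preserves the cell that has the origin in its relative interior. If this cell is a vertex, it is a core and $r=0$. If it is an edge or a white face, the intersection of its vertices is an invariant $(k-1)$-element set. Then $r=1$, and the translates of any one vertex form a core. If it is a black face, the complementary argument gives $r=d-1$ and a core. In all cases $\delta=0$, and Theorem~\ref{thm:known}(1) gives the size of $\I$.

Now suppose that $\I$ is not maximal. By Proposition~\ref{prop:missing} and Lemma~\ref{lem:cores}, we have $2\le r\le d-2$, the collection $\I$ contains a unique core $(K,A)$, and every compatible set outside $\I$ is inner for it. By Lemma~\ref{lem:interval}, the inner members of $\I$ are just the $d$ rim sets. So every inner set is compatible, by Lemma~\ref{lem:inner}(2). Finally, let $\M\supseteq\I$ be maximal. It has $r(d-r)+1$ inner members by Lemma~\ref{lem:inner}(3), so
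\[
|\M\setminus\I|=r(d-r)+1-d=\delta.\qedhere
\]
\end{proof}

Corollary~\ref{cor:extend} follows, because every symmetric noncrossing collection lies in a saturated one.

\section{Invariance of the centre}\label{sec:centre}

\begin{lemma}\label{lem:square}
Suppose that a maximal collection $\M$ has a square at $Q=Sbe$. Then $b$ and $e$ are the only elements $u\in Q$ for which $\M$ contains two different sets $Q[u\to w]$. In particular, $\M$ has only one square at $Q$.
\end{lemma}

\begin{proof}
The four sides show that $b$ and $e$ have this property. Let $u\in S$ and $Q[u\to w]\in\M$. By Theorem~\ref{thm:known}(2), this set does not cross $Q^*=Sac$. So $w\in\{a,c\}$, and $u$ lies on the same side of the chord $be$ as the other element of $\{a,c\}$. Thus $u$ determines $w$. Taking complements, we recover $\{a,c\}$ in the same way.
\end{proof}

\begin{lemma}\label{lem:mutation}
Let $\I'$ be an orbit mutation of a saturated collection $\I$. Then $\I'$ is saturated, and $\I$ is an orbit mutation of $\I'$. If $\M\supseteq\I$ is maximal, then $\M\setminus\I$ is disjoint from $\I'$, and $\I'\cup(\M\setminus\I)$ is maximal.
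\end{lemma}

\begin{proof}
There is a square at each translate of $Q$, and $(gQ)^*=g(Q^*)$ by Lemma~\ref{lem:square}. None of the sides of these squares is a translate of $Q$. So we can apply Theorem~\ref{thm:known}(2) to the distinct translates of $Q$ in $\M$, one after another. This proves the last statement, and it shows that $\I'$ is a symmetric noncrossing collection with $|\I'|=|\I|$. By Theorem~\ref{thm:purity}, $\I'$ is saturated. No translate of $Q^*$ lies in $\I$, so none is a side, and we may mutate back at $Q^*$.
\end{proof}

\begin{prop}\label{prop:centre}
If $d\ge3$, orbit mutations preserve the centre.
\end{prop}

\begin{proof}
Let $\I'$ be the orbit mutation of $\I$ at $Q$, and let $(K,A)$ be a core in $\I$.

Suppose that $2\le r\le d-2$. By Lemma~\ref{lem:mutation}, some set lies outside both $\I$ and $\I'$ and crosses no member of either. By Theorem~\ref{thm:purity} it is inner for both cores, and an inner set determines its core.

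In the other cases we may assume that $Q$ belongs to the core $(K,A)$, since otherwise this core survives. If $r=0$, then $Q=K$ is invariant, and hence so is $Q^*$. Then the two-element set $Q\setminus Q^*$ is a union of classes, contradicting $d\ge3$.

If $r=1$, write $Q=K\cup\{u\}$. Then $\I$ contains the $d-1\ge2$ sets $Q[u\to gu]$ with $g\ne1$, so $u\in\{b,e\}$ by Lemma~\ref{lem:square}. Hence $K\cup\{a\}$ is a side. Its translates lie in $\I'$ and form a core with centre $K$. The case $r=d-1$ follows by taking complements.
\end{proof}

\section{Mutation: the case of a fixed core}\label{sec:fixed}

We now show that all saturated collections containing a given core are equivalent. The squares that we need are supplied by the following lemma, which involves no symmetry.

\begin{lemma}\label{lem:descent}
Let $\M$ be maximal and $Q\in\M$. Let $a<b\le e<a+n$ and $a\le c<e$ be integers with $b,e\in Q$ and $a,c\notin Q$. Suppose that
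\[
Q[b\to a]\in\M,\qquad Q[e\to c]\in\M,\qquad Q[e\to a]\notin\M.
\]
Then there are integers $a\le a'<b'<c'<e$ and a set $R=Sb'e$ such that $\M$ has a square at $R$ with $R^*=Sa'c'$, and $R$ agrees with $Q$ on $[e,a+n]$.
\end{lemma}

\begin{proof}
The hypotheses force $b<e$ and $a<c$. Consider the part of the chain $N(Q)$ from $(b,a)$ to $(e,c)$. If $Q$ is an interval, then $c<b$, so the exception in Lemma~\ref{lem:chain}(2) does not occur in this part. Thus consecutive points always share a coordinate.

Let $(e,u)$ be the first point of this part with first coordinate $e$. Then $u>a$, and the preceding point has second coordinate $u$. Let $(v,u)$ be the first point with second coordinate $u$, and let $(v,a_1)$ be its predecessor. We have $a\le a_1<u<v<e$. The set $Q_1=Q[v\to u]\in\M$ agrees with $Q$ on $[e,a+n]$, and $\M$ contains
\[
Q_1[u\to v]=Q,\qquad Q_1[u\to a_1]=Q[v\to a_1],\qquad Q_1[e\to v]=Q[e\to u].
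\]
If $\M$ also contains $Q_1[e\to a_1]$, we take $R=Q_1$ and $(a',b',c')=(a_1,u,v)$. Otherwise we repeat the argument with $(Q_1,a_1,u,v,e)$ in place of $(Q,a,b,c,e)$. Each repetition lowers the sum of the representatives of the current set in the original window $[a,a+n)$, so the process ends.
\end{proof}

Fix a core $(K,A)$ and put $V=K\cup A$, so that $|V|\ge k$. For $y\in\Z$ and $0\le j\le k$, define
\[
E(y,j)=\{y-(k-j)+1,\dots,y\}\cup\{\text{the first $j$ elements of $V$ after $y$}\}.
\]
At least $j$ elements of $V$ lie outside the first part, so $E(y,j)$ has $k$ elements. The sets $E(y,0)$ are the $k$-element intervals of $[n]$, and the sets $E(y,k)$ are those of $V$. Collections built from such intervals with omitted elements also appear in \cite{PTZ18,CGHW25}. What matters here is that they can be reached from any starting point.

\begin{prop}\label{prop:push}
Let $\I$ be a saturated collection containing the core $(K,A)$. By orbit mutations at sets not contained in $V$, it can be turned into a collection containing every $E(y,j)$. The members of the resulting collection that are not contained in $V$ are exactly the sets $E(y,j)$ with $y\notin V$ and $j<k$.
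\end{prop}

\begin{proof}
Let $\M\supseteq\I$ be maximal. No member of $\M$ crosses $V$. This is Lemma~\ref{lem:inner}(1) if $r>0$, and it is clear if $r=0$. For $J\in\M$ with $J\not\subseteq V$, there is therefore a unique pair $y<w$, up to simultaneous translation by multiples of $n$, such that $y\in J\setminus V$, $w\in V\setminus J$, and $J$ agrees with $V$ strictly between them. Call it the \emph{tail} of $J$, and put $\tau(J)=w-y<n$. For $J\subseteq V$ put $\tau(J)=n$. The function $\tau$ is $G$-invariant.

Suppose that some $E(y,j)$ is missing from $\M$. We will find an orbit mutation at a set not contained in $V$ that increases $\sum_{J\in\I}\tau(J)$.

\emph{Step 1: finding a square.} Choose $j<k$ such that $\M$ contains all sets $E(\cdot,j)$ but not all sets $E(\cdot,j+1)$. For $y\in V$ we have $E(y-1,j+1)=E(y,j)\in\M$. Hence there is $e\notin V$ with $E(e,j+1)\in\M$ and $E(e-1,j+1)\notin\M$.

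Put $Q=E(e,j)$, $c=e-(k-j)$ and $b=c+1$, and let $a+n$ be the $(j+1)$st element of $V$ after $e$. Since $[b,e]$ contains at most $k-j-1$ elements of $V$, we have $a\le c$. Moreover,
\[
Q[b\to a]=E(e,j+1),\qquad Q[e\to c]=E(e-1,j),\qquad Q[e\to a]=E(e-1,j+1).
\]
Lemma~\ref{lem:descent} gives a square at $R=Sb'e$ with $R^*=Sa'c'$ and $a\le a'<b'<c'<e$. Like $Q$, the set $R$ has tail $(e,a+n)$. In particular $a\in V\setminus S$, and $S$ agrees with $V$ strictly between $e$ and $a+n$.

\emph{Step 2: comparing tails.} We claim that there are no integers $a\le y<w<e$ with
\[
y\in(S\cup\{a',b',c'\})\setminus V\qquad\text{and}\qquad w\in V\setminus S.
\]
Suppose there were; note that $y\neq a$. Put $z=y$ if $y\notin S$, and otherwise choose $z\in\{b',c'\}\setminus\{w\}$. Then $Sze$ is $R$ or a side, so it lies in $\M$. It contains $y$ and $e$, and it omits $a$ and $w$. So it crosses $V$, a contradiction.

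Let $J$ be $R^*$ or a side, with $J\not\subseteq V$. Its tail starts at some $y\in[a,e]$, and by the claim it does not end before $a+n$. Hence $\tau(J)\ge\tau(R)$, with equality only if $J$ has tail $(e,a+n)$. For $J\subseteq V$ the inequality is strict. Since $e\notin R^*$, we get $\tau(R^*)>\tau(R)$. Also, if a side were equal to $gR$, comparing tails would give $ge=e$ and so $g=1$, which is absurd.

\emph{Step 3: the square lies in $\I$.} This is clear if $\I=\M$. Otherwise, by Theorem~\ref{thm:purity}, $\M\setminus\I$ consists of inner sets that are not rim sets. Since $R$ is not inner, it lies in $\I$, and it crosses no inner set by Lemma~\ref{lem:inner}(2). So $R^*$, which crosses $R$, is not inner. It crosses no rim set by Theorem~\ref{thm:known}(2), and hence it crosses no inner set either. By Theorem~\ref{thm:known}(3), no side crosses an inner set. But by Lemma~\ref{lem:interval}, every $J\in\M\setminus\I$ crosses the inner set $\rho J$. So all four sides lie in $\I$.

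\emph{Step 4: conclusion.} The orbit mutation at $R$ is thus defined. It keeps the core and increases $\sum_{J\in\I}\tau(J)$. This sum is bounded, so after finitely many steps $\M$ contains every $E(y,j)$. These sets form a symmetric collection, so they lie in $\I$ by saturation.

At this point $\M$ has $k(|V|-k)+1$ members contained in $V$. For $|V|>k$ this follows from Lemma~\ref{lem:inner}(3) applied to $(\varnothing,V)$, and for $|V|=k$ it is clear. So $\M$ has $k(n-|V|)$ other members. The sets $E(y,j)$ with $y\notin V$ and $j<k$ have pairwise different tails, and there are $k(n-|V|)$ of them. So they are all the other members.
\end{proof}

If $r>0$, let $E'(y,j)$ be the sets defined like $E(y,j)$, with the triple $([n],V,k)$ replaced by $(V,A,d-r)$. Let $\mathbb S(K,A)$ be the collection of all sets $E(y,j)$ together with, if $r>0$, all sets $V\setminus E'(y,j)$.

\begin{thm}\label{thm:normal}
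The collection $\mathbb S(K,A)$ is saturated, and every saturated collection containing the core $(K,A)$ is equivalent to it.
\end{thm}

\begin{proof}
The core lies in some saturated collection, so it is enough to prove the second statement. Apply Proposition~\ref{prop:push}. If $r=0$, the only $k$-element subset of $V$ is $K$, and we are done.

Let $r>0$, and let $\I_V$ consist of the members of the resulting collection that are contained in $V$. By Lemma~\ref{lem:inner}(2) for $(\varnothing,V)$, the other members cross no $k$-element subset of $V$. So $\I_V$ is saturated in the cyclically ordered set $V$, on which $G$ acts by rotations. Its orbit mutations are orbit mutations of the whole collection.

If $r=d-1$, then $\I_V$ consists of all $k$-element subsets of $V$, and we are done. Otherwise, take complements in $V$. This gives a saturated collection of $(d-r)$-element subsets of $V$ with core $(\varnothing,A)$. Apply Proposition~\ref{prop:push} to it. Afterwards its members not contained in $A$ are sets $E'(y,j)$. Its members contained in $A$ are intervals of $A$ by Lemma~\ref{lem:interval}, so they are the sets $E'(y,d-r)$. We have reached $\mathbb S(K,A)$.
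\end{proof}

\section{Mutation: the general case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
By Theorems~\ref{thm:purity} and~\ref{thm:normal}, every saturated collection is equivalent to some $\mathbb S(K,A)$. If the union of two cores is noncrossing, it lies in a saturated collection. So the two corresponding collections $\mathbb S(K,A)$ are equivalent.

Let $d\ge3$. By Lemma~\ref{lem:cores}, two cores with the same centre have noncrossing union. So collections with the same centre are equivalent, and Proposition~\ref{prop:centre} gives the converse. Every centre occurs, since every core lies in a saturated collection.

Let $d=2$ and $r=1$. By Lemma~\ref{lem:cores}, we may change the core keeping either $K$ or $K\cup A$ fixed. Such changes connect all cores.

Let $d=2$ and $r=0$. It is enough to treat cores $K=Sbe$ and $K'=Sac$, where $\{b,e\}$ and $\{a,c\}$ are classes and $S$ is a union of classes. We may assume that $a,b,c,e$ are cyclically ordered. The sets $K$, $Sab$, $Sbc$, $Sce$, $Sea$ form a symmetric noncrossing collection. In any saturated collection containing them, the orbit mutation at $K$ is defined and produces $K'$.
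\end{proof}

\section{Examples}\label{sec:examples}

Let $(k,n)=(3,10)$ and $\ell=2$. Then $d=5$, $r=3$ and $\delta=2$. No symmetric maximal collection exists, and every saturated collection has $22-2=20$ members. Take $K=\varnothing$ and $A=\{1,3,5,7,9\}$. Then $\mathbb S(K,A)$ consists of the ten intervals and the translates of $235$ and $135$. The sets outside it that cross none of its members are the five translates of $137$. There is a square at $235$ with sides $123$, $234$, $345$, $135$, and the orbit mutation replaces the translates of $235$ by those of $134$. The other equivalence class comes from $A=\{2,4,6,8,10\}$.

Let $(k,n)=(3,9)$ and $\ell=3$. Then $d=3$ and $r=0$, and there are three classes, with centres $147$, $258$ and $369$. The first is represented by $147$, the nine intervals, and the translates of $124$, $247$ and $347$. Adding $1$ to all indices permutes the classes. So the $24$ collections found by computer in \cite[Section~5]{PTZ18} split into three classes of eight.

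\section{Algebraic consequences}\label{sec:algebra}

In this section $\ell=\operatorname{GCD}(k,n)$ and $k\equiv0,\pm1\pmod d$. We use the following dictionary, which is summarised in \cite[Section~7]{PTZ18}. Let $B$ be the algebra of Jensen, King and Su \cite{JKS16}. Its rank one Cohen--Macaulay modules $L_I$ are indexed by the $k$-element subsets of $[n]$, and the projective ones by the intervals. We have $\operatorname{Ext}^1_B(L_I,L_J)=0$ if and only if $I$ and $J$ are noncrossing. In the stable category $\underline{\operatorname{CM}}(B)$, the functor $[-2]$ adds $k$ to all indices. By \cite{Pas17}, a symmetric maximal collection gives a cluster tilting object $T\cong T[2]$ whose stable endomorphism algebra is a self-injective Jacobian algebra.

\begin{cor}
Let $M\cong M[2]$ be a basic rigid object of $\underline{\operatorname{CM}}(B)$ which is a direct sum of modules $L_I$. Then $M$ is a direct summand of a cluster tilting object $T\cong T[2]$ which is again such a sum. The stable endomorphism algebra of $T$ is a self-injective Jacobian algebra.
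\end{cor}

\begin{proof}
The labels of the nonprojective summands of $M$ form a symmetric noncrossing collection. Extend it to a symmetric maximal collection $\I$ by Corollary~\ref{cor:extend}, and take $T=\bigoplus_{I\in\I}L_I$.
\end{proof}

Symmetric maximal collections correspond to the symmetric reduced $(k,n)$-Postnikov diagrams of \cite{Pas17}. Orbit mutations correspond to geometric exchanges along Nakayama orbits. The question raised in that paper therefore has the following answer.

\begin{cor}\label{cor:pasquali}
If $n=2k$, any two symmetric reduced $(k,n)$-Postnikov diagrams are related by geometric exchanges along Nakayama orbits. Otherwise they fall into exactly $\binom{\ell}{m}\ge2$ classes, where $m$ is the integer nearest to $k/d$.
\end{cor}

\begin{proof}
We have $d=2$ if and only if $n=2k$. For $d\ge3$, the centres are the unions of $m$ classes, and $2\le k\le n-2$ gives $1\le m\le\ell-1$. Now apply Theorem~\ref{thm:classes}.
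\end{proof}

\begin{rmk}
The different classes are not always related by relabelling the boundary. For $(k,n)=(5,15)$ the ten centres correspond to the two-element subsets of $\Z/5\Z$, and these form two orbits under rotations and reflections.
\end{rmk}

\end{document}
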